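\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\p}{\bar{p}}
\newcommand{\q}{\bar{q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{A short proof of the speed criterion\\ for cookie random walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basdevant and Singh showed that a cookie random walk on $\Z$, with the
same finite pile of cookies at every site, has positive speed exactly
when the total drift of a pile exceeds $2$. We derive this criterion,
critical case included, from the first two moments of a coin-tossing
variable and a convexity argument. No earlier result on cookie walks or
branching processes is used. The same estimates also give the
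continuity of the speed and its slope at the critical points.
\end{abstract}

\bigskip
{\small\noindent{\bf A.M.S. Classification. }60K35, 60J80, 60F15}

\section{Introduction}

This paper is about the cookie random walk of Zerner \cite{Zerner}, a
version of the excited random walk of Benjamini and Wilson \cite{BW} in
which a site may push the walker on several successive visits. Our
purpose is to decide, by elementary means, when such a walk has
positive speed.

Fix an integer $M\geq 1$ and strengths
$\p=(p_1,\ldots,p_M)\in[\frac12,1)^M$, and set $p_i=\frac12$ for $i>M$.
The $(M,\p)$-cookie random walk $X=(X_k)_{k\geq0}$ starts at $0$ and
moves by steps $\pm1$. On its $i^{\text{th}}$ visit to a site, it goes
right with probability $p_i$. Formally,
\[
\P\{X_{k+1}=X_k+1\mid X_0,\ldots,X_k\}=p_i,
\qquad i=\sharp\{0\leq l\leq k,\ X_l=X_k\}.
\]
Its behaviour is governed by the parameter
\[
\alpha=\alpha(\p)=\sum_{i=1}^M(2p_i-1)-1 .
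\]
\begin{itemize}
\item Zerner \cite{Zerner} showed that $X$ is transient exactly when
$\alpha>0$, and that $X_k/k$ has a deterministic limit.
\item For cookies of a common strength $p>\frac12$, Mountford, Pimentel
and Valle \cite{MPV} showed that this limit is zero if $\alpha<1$ and
positive if $M$ is large.
\end{itemize}
The complete answer, which we reprove here, is the main theorem of
\cite{BS}.

\begin{theo}[Basdevant and Singh]\label{main}
The ratio $X_k/k$ converges almost surely to a constant $v(\p)\geq0$,
and
\[
v(\p)>0\quad\Longleftrightarrow\quad\alpha(\p)>1 .
\]
\end{theo}

The question reduces to whether $Z_\infty$, the total number of jumps
from $0$ to $-1$, has finite mean. In \cite{BS} this is settled by an
asymptotic analysis of a functional equation for the generating
function of $Z_\infty$. The case $\alpha=1$ further requires a theorem
of Kaverin on branching with emigration, and the case $\alpha<1$ a
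monotonicity theorem from \cite{Zerner}. Kosygina and Zerner \cite{KZ}
gave a second proof, from a renewal structure and limit theorems of
Formanov, Yasin and Kaverin on branching with migration. A third route
goes through tail estimates obtained by diffusion approximation
\cite{KM,KP}; see also the general theory of near-critical chains in
\cite{DKW}. The recent work \cite{Carper} on a related model again uses
generating functions. These methods yield tail asymptotics or cover
wider classes of environments, and we attempt neither.

Our proof needs no asymptotic estimate. The law of $Z_\infty$, when this
variable is finite, is invariant for an explicit Markov kernel. The
main observation is that, for $\alpha\leq1$, the convex function
\[
f(t)=t\,(t-2M)^+
\]
is strictly subharmonic for this kernel at \emph{every} state. By
convexity and Fatou's lemma, this rules out an invariant law with finite
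mean. For $\alpha>1$, the function $t^2$ bounds the mean directly.
Besides the recurrence and the law of large numbers for the simple
random walk, the only limit theorem we use is Birkhoff's.

Several ingredients are borrowed. The recursion (\ref{rec}) and the
formula of Proposition \ref{speed} come from \cite{BS}, after Kesten,
Kozlov and Spitzer \cite{KKS}, as does the computation of the mean in
Lemma \ref{moments}; all three are proved again below. The coin-toss
construction is that of \cite{KZ}, and realizing an invariant law as an
increasing limit is the method of Loynes \cite{Loynes}. Bounding a
stationary mean by a quadratic test function is classical
\cite{Kingman,Tweedie}, and Lemma \ref{fatou} is in the spirit of the
non-ergodicity criteria of \cite{Kaplan,SHT}. For cookie walks, Lyapunov
functions were applied to recurrence in \cite{KOS}, and first moments
were equated under the invariant law in \cite{Bossen}.

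As a by-product, we recover the second result of \cite{BS}.

\begin{theo}[Basdevant and Singh]\label{second}
The function $v$ is continuous on $[\frac12,1)^M$. If
$\alpha(\p_c)=1$, then $v(\p)/(\alpha(\p)-1)$ has a finite positive
limit as $\p\to\p_c$ with $\alpha(\p)>1$.
\end{theo}

Section 2 expresses the speed in terms of $\E[Z_\infty]$. Section 3
determines when this mean is finite, which proves Theorem \ref{main}.
Section 4 is needed only for Theorem \ref{second}.

\section{The branching structure of the left jumps}

Let $(W_{x,i})_{x\in\Z,\,i\geq1}$ be independent and uniform on
$[0,1]$. Call the $i^{\text{th}}$ trial at $x$ a success if
$W_{x,i}\leq p_i$, and a failure otherwise. We realize $X$ by letting it
go right on its $i^{\text{th}}$ visit to $x$ exactly when this trial is
a success. Each step reads a fresh uniform variable, and is to the right
whenever that variable is at most $\frac12$. So $X$ stays above a simple
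symmetric random walk, and almost surely
\begin{equation}\label{srw}
\limsup_{k\to\infty}X_k=+\infty,\qquad
\liminf_{k\to\infty}\frac{X_k}{k}\geq0 .
\end{equation}
For $j\geq0$, let $A^x(j)$ be the number of failures at $x$ before the
$(j+1)^{\text{th}}$ success there, and write $A_j=A^0(j)$.

\begin{lem}\label{moments}
There is a constant $\beta\geq2-2M$ such that, for all $j\geq M$,
\[
\E[A_j]=j-\alpha,\qquad \E[A_j^2]=j^2-2(\alpha-1)j+\beta .
\]
\end{lem}

\begin{proof}
Let $L$ be the number of failures among the first $M$ trials, so that
$2\E[L]=M-1-\alpha$. After these trials, $j+1-M+L$ successes remain to
be obtained with a fair coin. Each is preceded by an independent
geometric number of failures, with mean $1$ and variance $2$. Hence
\[
\E[A_j\mid L]=j+1-M+2L,\qquad \Var(A_j\mid L)=2(j+1-M+L).
\]
It follows that $\E[A_j]=j-\alpha$ and
$\Var(A_j)=2(j+1-M+\E[L])+4\Var(L)$. This gives the second formula, with
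$\beta=2-2M+\alpha^2+2\E[L]+4\Var(L)$.
\end{proof}

Since $A_j\leq A_M$ for $j<M$, the lemma shows that the two functions
\[
d(j)=\E[A_j]-j,\qquad r(j)=\E[A_j^2]-j^2+2(\alpha-1)j
\]
are bounded on $\{0,1,2,\ldots\}$.

For $n\geq0$, the hitting time $T_n$ of $n$ is finite by (\ref{srw}).
Let $U^n_x$ count the jumps from $x$ to $x-1$ before $T_n$. If
$0\leq x<n$, then before $T_n$ the walk makes $U^n_{x+1}+1$ jumps from
$x$ to $x+1$, and its last departure from $x$ is one of them. Therefore
\begin{equation}\label{rec}
U^n_n=0,\qquad U^n_x=A^x(U^n_{x+1})\quad\text{for }0\leq x<n .
\end{equation}
As $n\to\infty$, $U^n_x$ increases to the total number
$U^\infty_x\leq\infty$ of jumps from $x$ to $x-1$. We set $Z_n=U^n_0$
for $0\leq n\leq\infty$, so that
\[
0=Z_0\leq Z_1\leq Z_2\leq\cdots,\qquad Z_n\to Z_\infty .
\]

Fix $m\leq\infty$. By (\ref{rec}), for $x\geq0$ the variable
$U^{x+m}_x$ is a function of the trials at $x,x+1,\ldots$, and this
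function does not depend on $x$. This has two consequences.
\begin{itemize}
\item The sequence $(U^{x+m}_x)_{x\geq0}$ is stationary and ergodic, and
its terms have the law of $Z_m$.
\item In the identity $Z_{n+1}=A^0(U^{n+1}_1)$, the variable $U^{n+1}_1$
has the law of $Z_n$ and is independent of $A^0$. Writing
$Qf(j)=\E[f(A_j)]$, we get, for every $f\geq0$,
\begin{equation}\label{step}
\E[f(Z_{n+1})]=\E[Qf(Z_n)].
\end{equation}
If $Z_\infty<\infty$ a.s., then $U^n_1=U^\infty_1$ for large $n$, so
$Z_\infty=A^0(U^\infty_1)$ and (\ref{step}) holds for $n=\infty$ too.
\end{itemize}
The kernel $Q$ is that of the branching process with migration studied
in \cite{BS}.

\begin{prop}\label{speed}
Almost surely, $X_k/k\to v=1/(1+2\E[Z_\infty])$, where $1/\infty=0$.
\end{prop}

\begin{proof}
For $1\leq m\leq n$,
\[
\sum_{x=0}^{n-m}U^{x+m}_x\;\leq\;\sum_{x=0}^{n-1}U^n_x
\;\leq\;\sum_{x=0}^{n-1}U^\infty_x .
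\]
Divide by $n$, apply Birkhoff's theorem to the outer sums, and then let
$m\to\infty$. This gives
$\frac1n\sum_{x=0}^{n-1}U^n_x\to\E[Z_\infty]\in[0,\infty]$ a.s. Counting
left and right steps, we have $T_n=n+2\sum_{x<n}U^n_x$, whence
\[
T_n/n\longrightarrow c=1+2\E[Z_\infty]\qquad\text{a.s.}
\]
Indeed, this is immediate if $c=\infty$. If $c<\infty$, the walk makes
$Z_\infty<\infty$ excursions below $0$, each finite by (\ref{srw}), so
$\sum_{x<0}U^n_x$ stays bounded.

Now let $T_n\leq k<T_{n+1}$. Then $n-(T_{n+1}-T_n)\leq X_k\leq n$. If
$c<\infty$, we get $X_k\sim n$ and $k\sim cn$ as $k\to\infty$. If
$c=\infty$, then $X_k/k\leq n/T_n\to0$, and (\ref{srw}) gives the
matching lower bound.
\end{proof}

\section{The mean of $Z_\infty$}

We now show that $\E[Z_\infty]$ is finite exactly when $\alpha>1$,
beginning with sufficiency.

\begin{prop}\label{finite}
If $\alpha>1$, then $\E[Z_\infty]<\infty$.
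\end{prop}

\begin{proof}
By (\ref{step}),
\[
\E[Z_{n+1}^2]=\E\left[Z_n^2-2(\alpha-1)Z_n+r(Z_n)\right].
\]
By induction these second moments are finite. Since $Z_{n+1}\geq Z_n$,
we obtain
\begin{equation}\label{upper}
2(\alpha-1)\E[Z_n]\leq\E[r(Z_n)]\leq\sup r .
\end{equation}
Let $n\to\infty$ and use monotone convergence.
\end{proof}

For the converse, we test the invariance of the law of $Z_\infty$
against a function of quadratic growth. Thanks to convexity, a first
moment is enough to do so.

\begin{lem}\label{fatou}
Let $a\geq0$ and $f(t)=t(t-a)^+$ for $t\geq0$. If
$\E[Z_\infty]<\infty$, then
\[
\E[(Qf-f)(Z_\infty)]\leq0 .
\]
\end{lem}

\begin{proof}
For $K>a$, let $f_K$ agree with $f$ on $[0,K]$ and follow the tangent to
$f$ at $K$ afterwards. Then $f_K$ is nonnegative and convex, its right
derivative satisfies $0\leq f_K'(t)\leq2t$, and $f_K\uparrow f$ as
$K\to\infty$. Since $f_K$ grows linearly, $f_K(Z_\infty)$ is integrable,
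and (\ref{step}) with $n=\infty$ gives
\[
\E[(Qf_K-f_K)(Z_\infty)]=0 .
\]
By convexity, $f_K(A_j)-f_K(j)\geq f_K'(j)(A_j-j)$, so
\[
(Qf_K-f_K)(j)\geq f_K'(j)\,d(j)\geq-2j\sup|d| .
\]
This bound does not depend on $K$ and is integrable at $j=Z_\infty$.
Moreover $Qf_K-f_K\to Qf-f$ pointwise, by monotone convergence. Fatou's
lemma gives the result.
\end{proof}

\begin{prop}\label{infinite}
Let $\eta=\prod_{i=1}^{2M+1}(1-p_i)>0$. If $\E[Z_\infty]<\infty$, then
\[
2(\alpha-1)^+\,\E[Z_\infty]\geq\eta ,
\]
and in particular $\alpha>1$.
\end{prop}

\begin{proof}
Take $f(t)=t(t-2M)^+$. By Lemma \ref{fatou}, it suffices to check that
\[
(Qf-f)(j)\geq\eta-2(\alpha-1)^+j\qquad\text{for all }j\geq0 .
\]
\begin{itemize}
\item If $j\leq2M$, then $f(j)=0$. With probability $\eta$ the first
$2M+1$ trials all fail, in which case $A_j\geq 2M+1$ and $f(A_j)\geq1$.
Thus $(Qf-f)(j)\geq\eta$.
\item If $j>2M$, we use the inequality $f(t)\geq t^2-2Mt$, which is an
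equality at $t=j$. By Lemma \ref{moments},
\begin{align*}
(Qf-f)(j)&\geq-2(\alpha-1)j+\beta+2M\alpha\\
&=(\beta+2M)-2(\alpha-1)(j-M)\\
&\geq2-2(\alpha-1)^+j .
\end{align*}
\end{itemize}
As $\eta\leq 2$, the claim holds in both cases.
\end{proof}

Propositions \ref{speed}, \ref{finite} and \ref{infinite} together prove
Theorem \ref{main}.

\section{Continuity of the speed and its critical slope}

We turn to Theorem \ref{second}. Set $\rho=\E[r(Z_\infty)]$ whenever
$Z_\infty$ is a.s.\ finite. For $\alpha>1$, letting $n\to\infty$ in
(\ref{upper}) gives $2(\alpha-1)\E[Z_\infty]\leq\rho$, and Lemma
\ref{fatou} with $a=0$ gives the reverse inequality. By Propositions
\ref{speed} and \ref{infinite},
\begin{equation}\label{formula}
v=\frac{\alpha-1}{\alpha-1+\rho}\quad\text{and}\quad\rho\geq\eta
\qquad\text{when }\alpha>1 .
\end{equation}
To control $\rho$, we follow \cite{BS} in comparing with slightly weaker
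cookies.

\begin{lem}\label{cont}
On the set $\{\alpha>0\}$, the variable $Z_\infty$ is a.s.\ finite and
$\rho$ is continuous in $\p$.
\end{lem}

\begin{proof}
Suppose $\alpha>0$. By (\ref{step}) and Lemma \ref{moments},
\[
0\leq\E[Z_{n+1}]-\E[Z_n]=\E[d(Z_n)]
\leq-\alpha+(\alpha+\sup|d|)\,\P\{Z_n<M\}.
\]
Also $\P\{Z_{n+1}=0\}\geq2^{-M}\P\{Z_n<M\}$, because $A_j=0$ for all
$j<M$ when the first $M$ trials succeed. Hence
$\P\{Z_\infty=0\}=\lim_n\P\{Z_n=0\}>0$. By ergodicity, there is a.s.\ a
site $N\geq0$ with $U^\infty_N=0$.

Now fix $\p$ with $\alpha(\p)>0$. Let
$q_i=\max(\frac12,p_i-\varepsilon)$, with $\varepsilon>0$ so small that
$\alpha(\q)>0$. Build the walks for all strengths from the same
variables $W_{x,i}$, and let $N$ be a site as above for $\q$. The
variable $A^x(j)$ is nondecreasing in $j$ and nonincreasing in the
strengths. So (\ref{rec}) shows that, for all strengths $\p'\geq\q$, we
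have $U^\infty_N=0$ and therefore $Z_\infty=Z_N<\infty$.

Almost surely no $W_{x,i}$ equals $p_i$, so the $\p'$-walk coincides
with the $\p$-walk up to time $T_N$ once $\p'$ is close enough to $\p$.
Thus, almost surely, $Z_\infty$ is constant on a (random) neighbourhood
of $\p$. Finally, $r(j)=r(\min(j,M))$, and conditioning on the first $M$
trials shows that each $r(j)$ is a polynomial in the strengths. The
continuity of $\rho$ at $\p$ follows by bounded convergence.
\end{proof}

Since all $p_i<1$, each point with $\alpha=1$ is a limit of points with
$\alpha>1$. By Lemma \ref{cont} and Theorem \ref{main}, both parts of
(\ref{formula}) therefore extend to $\alpha=1$. So $v$ is continuous on
$\{\alpha\geq1\}$. As it vanishes on $\{\alpha\leq1\}$, it is continuous
everywhere. If $\alpha(\p_c)=1$ and $\p\to\p_c$ with $\alpha(\p)>1$,
then
\[
\frac{v(\p)}{\alpha(\p)-1}=\frac{1}{\alpha(\p)-1+\rho(\p)}
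\longrightarrow\frac{1}{\rho(\p_c)}\in(0,\infty),
\]
which proves Theorem \ref{second}.

\end{document}
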